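\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[scale=0.75]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem*{conv}{Convention}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Simp}{\mathbf{Simp}}
\newcommand{\Grpd}{\mathbf{Grpd}}
\newcommand{\Ext}{\mathbf{Ext}}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\sk}{sk}

\title[Fundamental $n$-groupoids in exact categories]{Fundamental $n$-groupoids and higher coverings of simplicial objects in exact categories}
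\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $n\geq 0$ the internal $n$-groupoids in an exact Mal'tsev category form a Birkhoff subcategory of the simplicial objects; the case $n=1$ is due to Duvieusart. Once restricted to Kan complexes, the associated Galois theory works in any exact category. We describe its central extensions of every order, and we extend the relative monotone-light factorization to an orthogonal factorization system on all morphisms. In a nontrivial exact Mal'tsev category, the absolute monotone-light factorization exists precisely when $n\geq 2$ and the category is arithmetical. For $n\geq 2$, the Mal'tsev condition is necessary for $n$-groupoids even to be reflective among all simplicial objects.
\end{abstract}

\maketitle

\section*{Introduction}

Janelidze's categorical Galois theory \cite{J90,JK94} attaches a notion of covering, or central extension, to a reflection and a class of extensions. When the central extensions are again reflective the construction can be repeated, and it produces central extensions of higher order. This is always possible for a Birkhoff subcategory of an exact Mal'tsev category \cite{E14}.

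Brown and Janelidze \cite{BJ99} applied the theory to the fundamental groupoid of a Kan complex, and Chikhladze \cite{C04} found the corresponding monotone-light factorization of Kan fibrations. Cigoli, Everaert and Gran \cite{CEG18} obtained such a factorization for the connected components of groupoids in an exact Mal'tsev category. Duvieusart \cite{D19} then proved that groupoids form a Birkhoff subcategory of all simplicial objects in an exact Mal'tsev category. He described the central extensions of order one, and gave a monotone-light factorization of regular epimorphisms. In higher dimensions, L\'opez Cafaggi \cite{LC22a,LC22b} has studied the torsion theories given by truncating the Moore complex of a simplicial group. In such a pointed setting, coverings can be approached through the results of Everaert and Gran on torsion theories \cite{EG13,EG15}.

Our purpose is to extend the theorems of \cite{D19} to every dimension, every order of extension and every morphism, and to find out which hypotheses they need. Groupoids are replaced by the $n$-groupoids of Duskin and Glenn \cite{Du79,G82}, that is, Kan complexes whose horns have unique fillers above dimension $n$. They form a Birkhoff subcategory of the simplicial objects in any regular Mal'tsev category with coequalizers of equivalence relations, in particular in any exact Mal'tsev category (Theorem~\ref{thm:birkhoff}). In an \emph{arbitrary} exact category, they give an admissible Galois structure on Kan complexes, and a whole tower of higher Galois structures (Theorem~\ref{thm:galois}). An extension of any order is central exactly when its comparison morphism has unique horn fillers above dimension $n$ (Theorem~\ref{thm:central}). At each stage of the tower, \emph{every} morphism factors as a morphism which is inverted stably under pullback along extensions, followed by a covering (Theorem~\ref{thm:fact}). It is natural to ask for stability under all pullbacks. For simplicial objects in an exact Mal'tsev category which is not a preorder, this holds if and only if $n\geq 2$ and the category is arithmetical (Theorem~\ref{thm:absolute}).

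The truncation which provides our reflectors is not new. It goes back to Duskin and Glenn; see also \cite{H08} and \cite[\S3.5]{Ker}. Its relative form was studied by Wolfson \cite{W16} in categories with covers, where it need not exist. We give a direct construction, because we need it for morphisms which are fibrations only in high dimensions. The use of the d\'ecalage to resolve the base of a covering is taken from \cite{CEG18,D19}, and the path object argument adapts Brown's factorization lemma \cite{Br73}.

After the preliminaries, Section~\ref{sec:refl} constructs the reflections and Section~\ref{sec:central} determines the central extensions. Section~\ref{sec:fact} builds the factorization system, and Section~\ref{sec:abs} deals with its stability. The last section shows that the hypotheses cannot be dropped.

\section{Preliminaries}

\begin{conv}
Throughout, $\C$ is a regular category and $n\geq 0$ is an integer. By Barr's theorem \cite{Ba71}, a small regular category admits a jointly conservative family of functors to $\Set$ which preserve finite limits and regular epimorphisms. Each of our arguments takes place in a small subcategory closed under the operations involved. So, to check that a morphism built from finite limits, images and quotients of effective equivalence relations is monic, regular epic or invertible, or to compare two subobjects built in this way, we may assume that $\C=\Set$. All arguments with elements are to be read in this sense. See \cite{Lo14} for this method in simplicial homotopy theory.
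\end{conv}

\subsection{Simplicial objects}

We write $\Simp(\C)$ for the category of simplicial objects. Its finite limits and regular epimorphisms are computed degreewise. For a finite simplicial set $K$, let $X(K)=\lim_{\Delta^r\to K}X_r$. A morphism $f\colon X\to Y$ induces
\begin{align*}
\theta^r_k(f)&\colon X_r\to X(\Lambda^r_k)\times_{Y(\Lambda^r_k)}Y_r && (r\geq 1,\ 0\leq k\leq r),\\
\mu_r(f)&\colon X_r\to X(\partial\Delta^r)\times_{Y(\partial\Delta^r)}Y_r && (r\geq 0).
\end{align*}
We say that $f$ is \emph{Kan}, respectively \emph{exact}, in dimension $r$ if all the $\theta^r_k(f)$ are regular epimorphisms, respectively isomorphisms. \emph{Above $n$} means in all dimensions $r>n$, and $f$ is \emph{invertible below $n$} if $f_r$ is invertible for $r<n$. A \emph{Kan fibration} is Kan above $0$. An object $X$ is a \emph{Kan complex} if $X\to 1$ is a Kan fibration, and an \emph{$n$-groupoid} if moreover $X\to 1$ is exact above $n$. The $n$-groupoids form a full subcategory $\Grpd_n(\C)$. The $0$-groupoids are the constant simplicial objects, and the $1$-groupoids are the nerves of internal groupoids. We denote the kernel pairs of $f_r$ and of a face $d_i$ by $F_r$ and $D_i$.

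\begin{lemma}\label{lem:formal}
Let $e\colon X\to Y$ and $p\colon Y\to Z$ be morphisms in $\Simp(\C)$.
\begin{enumerate}
\item Being Kan, or exact, in dimension $r$ is stable under composition and pullback, and is reflected by pullback along regular epimorphisms.
\item If $p$ is exact in dimension $r$, then $e$ is Kan (exact) in dimension $r$ if and only if $pe$ is.
\item If $e$ is invertible below $n$ and $r\leq n$, then $\theta^r_k(e)\cong e_r$ and $\theta^r_k(pe)\cong\theta^r_k(p)e_r$. In particular $p$ is Kan in dimension $r$ if $pe$ is.
\item If $p$ is exact above $n$, then $\mu_{n+1}(p)$ is monic and $\mu_r(p)$ is invertible for $r\geq n+2$. If moreover $p_r$ is invertible for $r\leq n$, then $p$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
Pulling $e$ back along $Y'\to Y$ pulls $\theta^r_k(e)$ back along a pullback of $Y'_r\to Y_r$. Also, $\theta^r_k(pe)$ is $\theta^r_k(e)$ followed by a pullback of $\theta^r_k(p)$. This gives (1) and (2). In (3), $e$ is invertible on horns, since these have dimension less than $n$.

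In (4), $\mu_r(p)$ is monic for $r>n$ because $\theta^r_0(p)$ factors through it. Given a boundary over $z\in Z_r$ with $r\geq n+2$, fill its $0$-th horn over $z$. The $0$-th face of the filler has the same boundary and image as the prescribed one, so the two are equal. The last claim follows by induction on the degree.
\end{proof}

\begin{lemma}\label{lem:star}
For $r>n$, let $T^r_k$ be the union of the $n$-dimensional faces of $\Delta^r$ containing the vertex $k$. Then $T^r_k$ contains $\sk_{n-1}\Delta^r$, and both $\Lambda^r_k$ and $\Delta^r$ are obtained from it by successively filling horns of dimension greater than $n$.
\end{lemma}

\begin{proof}
The first claim is clear. Adjoin the faces containing $k$ of dimension greater than $n$, in order of increasing dimension. Each of them meets the part already built in its horn at $k$.
\end{proof}

We call a Kan fibration which is a regular epimorphism an \emph{extension}. By the case $n=0$ of Lemma~\ref{lem:star}, a Kan fibration $f$ is an extension as soon as $f_0$ is a regular epimorphism.

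The d\'ecalage is given by $(\Dec X)_r=X_{r+1}$, omitting the last faces and degeneracies. The omitted faces form a morphism $\epsilon_X\colon\Dec X\to X$. The functor $\Dec$ preserves finite limits.

\begin{lemma}\label{lem:dec}
If $f\colon X\to Y$ is a Kan fibration, then $f^\flat\colon \Dec X\to \Dec Y\times_YX$ is an extension, and $\mu_r(\Dec f)$ is a regular epimorphism for $r\geq 2$.
\end{lemma}

\begin{proof}
Comparing the equations which define their codomains, we have $\theta^r_k(f^\flat)\cong\theta^{r+1}_k(f)$, $f^\flat_0\cong\theta^1_0(f)$, and $\mu_r(\Dec f)\cong\theta^{r+1}_{r+1}(f)$ for $r\geq 2$.
\end{proof}

\subsection{Mal'tsev categories and higher extensions}\label{ssec:ext}

The category $\C$ is \emph{Mal'tsev} if its reflexive relations are equivalence relations. In that case every simplicial object is a Kan complex \cite{CKP93}, and every regular epimorphism of simplicial objects is a Kan fibration \cite{EV04}. (In dimension $1$, this is Bourn's lemma on split squares of regular epimorphisms \cite{B03}.) The extensions are then exactly the regular epimorphisms.

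For general $\C$, an \emph{$m$-cube} $A$ is a contravariant functor from the subsets of $\top=\{1,\dots,m\}$ to $\Simp(\C)$. Put $L_JA=\lim_{J'\subsetneq J}A_{J'}$, so that $L_\emptyset A=1$. A cube $A$ and a morphism of cubes $f\colon A\to B$ have comparison morphisms
\[c_J(A)\colon A_J\to L_JA,\qquad c_J(f)\colon A_J\to B_J\times_{L_JB}L_JA.\]
For $J=\top$ we simply write $LA$, $c(A)$ and $c(f)$. We call $A$ an \emph{$m$-fold extension} if $A_\emptyset$ is a Kan complex and $c_J(A)$ is an extension for all $J\neq\emptyset$. These cubes form a full subcategory $\Ext^m$. A morphism $f$ of $\Ext^m$ is an \emph{extension} if all the $c_J(f)$ are, that is, if $f$ is an $(m+1)$-fold extension. Thus $\Ext^0$ is the category of Kan complexes, and $c(f)=f$ when $m=0$. If $\C$ is Mal'tsev, then $\Ext^0=\Simp(\C)$ and we recover the usual higher extensions \cite{EGoV12,E14}.

We recall the usual calculus of comparison morphisms. For $p\colon E\to B$, the morphism $c_J(p^*f)$ is the pullback of $c_J(f)$ along a pullback of $p_J$. The morphism $c_J(gf)$ is $c_J(f)$ followed by a pullback of $c_J(g)$. Finally, $f_J$ is a finite composite of pullbacks of the $c_{J'}(f)$ with $J'\subseteq J$. It follows that the extensions of $\Ext^m$ are pointwise extensions, that they compose, and that their pullbacks along arbitrary morphisms of $\Ext^m$ exist and are extensions. By Lemma~\ref{lem:formal}(1), being an extension descends along extensions. If $\C$ is exact, so is the category of all $m$-cubes, and its regular epimorphisms are effective for descent. In that case every extension of $\Ext^m$ is therefore \emph{monadic}, i.e.\ of effective descent for the class of extensions.

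\subsection{Galois structures and factorization systems}

A \emph{Galois structure} is a reflection $\Pi$ onto a full replete subcategory, with unit $\eta$, together with a class of extensions. This class contains the isomorphisms, is closed under composition and pullback, and is preserved by $\Pi$. The reflection has \emph{stable units} if $\Pi$ inverts every pullback of a unit \cite{CHK85}. This implies that the structure is \emph{admissible}, which asks the same only for pullbacks along extensions of the subcategory.

A morphism is \emph{trivial} if its naturality square for $\eta$ is a pullback. It is a \emph{covering} if its pullback along some monadic extension is trivial. A \emph{central extension} is a covering which is an extension. Let $\M^*$ be the class of coverings. Let $\E'$ be the class of morphisms whose pullbacks along all extensions are inverted by $\Pi$. A \emph{relative monotone-light factorization} \cite{C04} exists if $\E'$ is orthogonal to the central extensions and every extension is a morphism of $\E'$ followed by a central extension. The \emph{absolute} notion \cite{CJKP97} is obtained by taking all morphisms as extensions.

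A \emph{Birkhoff subcategory} is a full reflective subcategory closed under subobjects and regular quotients.

\section{The reflection into \texorpdfstring{$n$}{n}-groupoids}\label{sec:refl}

Let $f\colon X\to Y$ be Kan above $n$. For $z\in X_{n+1}$ and $0\leq i\leq n+1$, put
\[R(z,i)=\{d_iz' \mid fz'=fz \text{ and } d_jz'=d_jz\text{ for all } j\neq i\}.\]

\begin{lemma}\label{lem:homotopy}
The relations $d_i\big(F_{n+1}\wedge\bigwedge_{j\neq i}D_j\big)$ on $X_n$, for $0\leq i\leq n+1$, are all equal to one equivalence relation $\sim_f$. Related simplices have the same faces and the same image in $Y$. Moreover, $R(z,i)$ is the equivalence class of $d_iz$.
\end{lemma}

\begin{proof}
We first show that, for $w\in X_{n+2}$ and $a<b$,
\begin{equation}\label{eq:exchange}
R(d_bw,a)=R(d_aw,b-1).
\end{equation}
Suppose that $z'$ has the same image as $d_bw$, and the same faces except possibly the $a$-th. Then $z'$, in position $b$, and the $d_iw$ for $i\neq a,b$ form an $a$-th horn over $fw$. Let $w'$ fill it over $fw$. The simplex $d_aw'$ has the same image as $d_aw$, and the same faces except for $d_{b-1}d_aw'=d_az'$. This proves one inclusion. The other is obtained by filling a $b$-th horn.

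Put $[x]=R(s_nx,n)$. For $i\leq n$, apply \eqref{eq:exchange} to $w=s_{n+1}z$, $a=i$, $b=n+1$. This gives $R(z,i)=[d_iz]$. Taking $w=s_nz$, $a=n$, $b=n+2$ gives the same equality for $i=n+1$. Since $d_i$ is split epic, each relation in the statement is $\{(x,x')\mid x'\in[x]\}$.

Clearly $x\in[x]$. If $x'\in[x]$, write $x'=d_nz'$, where $z'$ has the same image and $n$-th horn as $s_nx$. Then $[x']=R(z',n)=R(s_nx,n)=[x]$. So we have an equivalence relation. Finally, each face of $d_iz$ is a face of some $d_jz$ with $j\neq i$, and $fd_iz=d_ifz$.
\end{proof}

The last assertion of the lemma says that a face of an $(n+1)$-simplex can be replaced by any related simplex, without changing the other faces or the image in $Y$.

\begin{defn}
Let $H_r(f)$ be the equivalence relation on $X_r$ consisting of the pairs $(x,x')$ such that $fx=fx'$ and $\alpha^*x\sim_f\alpha^*x'$ for all $\alpha\colon[n]\to[r]$. For a Kan complex $X$ we write $H(X)=H(X\to 1)$.
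\end{defn}

These relations form a simplicial equivalence relation $H(f)$, which is natural in $f$. Since related simplices have the same faces, $H_r(f)$ is discrete for $r<n$ and $H_n(f)$ is $\sim_f$. For $r\geq n$ it is enough to test the injective maps $\alpha$.

\begin{thm}\label{thm:birkhoff}
Let $\C$ be a regular Mal'tsev category with coequalizers of equivalence relations, for instance an exact Mal'tsev category. For every $n\geq 0$, $\Grpd_n(\C)$ is a Birkhoff subcategory of $\Simp(\C)$. The reflection $\Pi_nX$ of $X$ is the degreewise coequalizer of $H(X)$.
\end{thm}

\begin{proof}
Every simplicial object is a Kan complex. So $X$ is an $n$-groupoid if and only if its simplices of dimension greater than $n$ are determined by each of their horns. This property passes to subobjects. It also implies that $H(X)$ is discrete: in degree $n$ by the definition of $\sim$, and in higher degrees by Lemma~\ref{lem:star}.

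Let now $X$ be arbitrary, and let $g\colon X\to Z$ be a regular epimorphism which coequalizes $H(X)$. We claim that $Z$ is an $n$-groupoid. Suppose that $z,z'\in Z_r$, with $r>n$, have the same $k$-th horn. Choose $x$ with $gx=z$. As $g$ is a Kan fibration, there is an $x'$ with the same $k$-th horn as $x$ and with $gx'=z'$. Then $(x,x')\in H_r(X)$. For $r=n+1$ this is Lemma~\ref{lem:homotopy}, and for $r>n+1$ the horn contains all the $n$-faces. Hence $z=z'$.

The claim shows that $\Grpd_n(\C)$ is closed under regular quotients, and that it contains the coequalizer of $H(X)$. By naturality, any morphism from $X$ to an $n$-groupoid coequalizes $H(X)$. So this coequalizer is the reflection.
\end{proof}

\begin{conv}
From here to the end of Section~\ref{sec:abs}, $\C$ is exact. It is not assumed to be Mal'tsev unless we say so.
\end{conv}

\begin{defn}
A morphism $e$ of $\Simp(\C)$ is \emph{$n$-final} if it is left orthogonal to every morphism which is exact above $n$. It is \emph{$n$-monotone} if it is invertible below $n$ and both $e_n$ and $\mu_{n+1}(e)$ are regular epimorphisms.
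\end{defn}

\begin{lemma}\label{lem:monotone}
The $n$-monotone morphisms are stable under pullback, and they are $n$-final.
\end{lemma}

\begin{proof}
Stability is clear. Let $e\colon X\to W$ be $n$-monotone, let $p\colon Z\to Y$ be exact above $n$, and suppose that $pu=ve$. The boundary of an $(n+1)$-simplex of $W$ can be lifted face by face, because $e$ is invertible below $n$. So $e_{n+1}$ is also a regular epimorphism.

Suppose that $x,x'\in X_n$ and $ex=ex'$. They have the same faces. As $\mu_{n+1}(e)$ is onto, there is a $z\in X_{n+1}$ with $ez=es_nx$, with the same $n$-th horn as $s_nx$, and with $d_nz=x'$. Exactness of $p$ gives $uz=us_nx$, whence $ux'=ux$. So $u_n$ factors through $e_n$.

Next, if $z,z'\in X_{n+1}$ and $ez=ez'$, then $uz$ and $uz'$ have the same faces and the same image in $Y$. They are therefore equal, and $u_{n+1}$ factors through $e_{n+1}$. We have obtained a unique diagonal in degrees at most $n+1$. Since $\mu_r(p)$ is invertible for $r\geq n+2$, it extends uniquely to a morphism $t\colon W\to Z$ over $Y$. For the same reason, $te=u$.
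\end{proof}

The next statement is the relative truncation mentioned in the introduction; compare \cite[\S4]{W16}.

\begin{prop}\label{prop:trunc}
Let $f\colon X\to Y$ be Kan above $n$, and put $\tau(f)=X/H(f)$. In the factorization
\[X\xrightarrow{\ q\ }\tau(f)\xrightarrow{\ p\ }Y\]
of $f$, the morphism $q$ is an $n$-monotone extension and $p$ is exact above $n$. If $f$ is a Kan fibration or an extension, so is $p$.
\end{prop}

\begin{proof}
The morphism $q$ is a regular epimorphism and is invertible below $n$. Let $z\in X_{n+1}$, and suppose that $x_i\sim_fd_iz$ for all $i$. Replacing the faces of $z$ one at a time, we find a simplex over $fz$ with faces $x_i$. It has the same class as $z$. So $q$ is $n$-monotone.

We show that $\theta^r_k(p)$ is monic for $r>n$. Two simplices of $\tau(f)$ with the same image and the same $n$-faces are equal, which settles the case $r\geq n+2$. For $r=n+1$, suppose that $fz=fz'$ and that $d_iz\sim_fd_iz'$ for $i\neq k$. Replacing faces, we may assume that $d_iz=d_iz'$ for $i\neq k$. Then $d_kz\sim_fd_kz'$, so $qz=qz'$.

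Now let $u\colon\Lambda^r_k\to\tau(f)$ be a horn over $y\in Y_r$, with $r>n$. Lift its restriction to $T^r_k$ to $X$. This can be done one $n$-face at a time, because $q$ is invertible below $n$. By Lemma~\ref{lem:star}, the lift extends to an $x\in X_r$ over $y$. Then $qx$ agrees with $u$ on $T^r_k$. By the same lemma and the uniqueness of fillers just proved, it agrees with $u$ on $\Lambda^r_k$. Thus $p$ is exact above $n$.

The remaining claims follow from Lemma~\ref{lem:formal}(2) and~(3).
\end{proof}

By Lemma~\ref{lem:monotone} this factorization is unique and functorial, and it commutes with pullback along any morphism $Y'\to Y$.

Let $\Grpd_n^m$ be the full subcategory of $\Ext^m$ on the cubes $A$ for which $c(A)$ is exact above $n$. Thus $\Grpd_n^0=\Grpd_n(\C)$. Call a morphism of $m$-cubes \emph{$n$-final} if it is invertible away from $\top$ and $n$-final at $\top$. Such a morphism is left orthogonal to every $f$ for which $c(f)$ is exact above $n$. Indeed, a diagonal is forced away from $\top$, and at $\top$ it is a diagonal against $c(f)$.

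\begin{thm}\label{thm:galois}
For all $n,m\geq 0$, the subcategory $\Grpd_n^m$ is reflective in $\Ext^m$. The reflector $\Pi$ replaces $A_\top$ by $\tau(c(A))$. It inverts the $n$-final morphisms, has stable units and preserves extensions. It therefore defines an admissible Galois structure $\Gamma_n^m$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:trunc}, $\Pi A$ lies in $\Grpd^m_n$ and $\eta_A\colon A\to\Pi A$ is $n$-final. An $n$-final morphism is orthogonal to $G\to 1$ for every $G$ in $\Grpd_n^m$. So $\eta_A$ is a reflection, and $\Pi$ inverts all $n$-final morphisms. A pullback of $\eta_A$ is invertible away from $\top$ and is an $n$-monotone extension at $\top$. It thus lies in $\Ext^m$ and is inverted by $\Pi$.

Let $f\colon A\to B$ be an extension. Only the comparison morphism at $\top$ is changed by $\Pi$. Let $b\colon V\to LA$ be the pullback of $c(B)$ along $LA\to LB$. Then $c(\Pi f)$ is the morphism $\tau(c(A))\to\tau(b)$ induced by $c(f)\colon A_\top\to V$ over $LA$. It is exact above $n$ by Lemma~\ref{lem:formal}(2). Its composite with $A_\top\to\tau(c(A))$ is the extension $A_\top\to V\to\tau(b)$. So it is a regular epimorphism, and it is Kan in dimensions at most $n$ by Lemma~\ref{lem:formal}(3).
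\end{proof}

For $m=0$ we write $\Pi_n$ for this reflector. In the Mal'tsev case it is the one of Theorem~\ref{thm:birkhoff}.

\section{Characterization of central extensions}\label{sec:central}

\begin{lemma}\label{lem:trivial}
Let $g\colon U\to V$ be exact above $n$, let $b\colon V\to S$ be Kan above $n$, and put $a=bg$. The canonical morphism $u\colon U\to V\times_{\tau(b)}\tau(a)$ is invertible if $g_n$ is injective on each class of $\sim_a$. This condition holds whenever $\mu_{n+2}(b)$ is a regular epimorphism.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:formal}(1) and~(2), the morphisms $\tau(a)\to\tau(b)$ and $u$ are exact above $n$. As $u$ is invertible below $n$, it suffices by Lemma~\ref{lem:formal}(4) to consider $u_n$. The condition in the statement says that $u_n$ is injective.

To see that $u_n$ is surjective, let $x\in U_n$ and $y\in V_n$ satisfy $gx\sim_by$. There is a $z\in V_{n+1}$ with $d_nz=y$ which has the same $n$-th horn and image in $S$ as $gs_nx$. Fill the $n$-th horn of $s_nx$ over $z$. The $n$-th face $x'$ of the filler satisfies $x'\sim_ax$ and $gx'=y$.

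Now assume that $\mu_{n+2}(b)$ is a regular epimorphism, and suppose that $x\sim_ax'$ and $gx=gx'$. Choose $z\in U_{n+1}$ with $d_nz=x'$ and with the same $n$-th horn and image in $S$ as $s_nx$. Then $gz$ and $gs_nx$ have the same faces and the same image in $S$. So there is a $w\in V_{n+2}$ with the same $(n+1)$-th horn as $gs_{n+1}z$ and with $d_{n+1}w=gs_nx$. Fill the $(n+1)$-th horn of $s_{n+1}z$ over $w$, and let $z'$ be the $(n+1)$-th face of the filler. It has the same faces as $z$, and $gz'=gs_nx$. Exactness of $g$ in dimension $n+1$ gives $z'=s_nx$. Hence $x'=d_nz'=x$.
\end{proof}

For $B$ in $\Ext^m$, apply $\Dec$ pointwise. The comparison morphisms of $\epsilon_B\colon\Dec B\to B$ are the $c_J(B)^\flat$. So $\epsilon_B$ is an extension of $\Ext^m$, by Lemma~\ref{lem:dec}.

\begin{thm}\label{thm:central}
For a morphism $f\colon A\to B$ of $\Ext^m$, the following are equivalent:
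\begin{enumerate}
\item $f$ is a covering for $\Gamma_n^m$;
\item $c(f)$ is exact above $n$;
\item the pullback of $f$ along $\epsilon_B$ is trivial.
\end{enumerate}
In particular, the central extensions of $\Gamma^m_n$ are the objects of $\Grpd_n^{m+1}$. So the $\Gamma_n^m$ are the higher Galois structures derived from $\Gamma^0_n$, and $\Grpd_n^m$ is the category of $m$-fold central extensions.
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). For any $f$, the morphism $c(\Pi f)$ goes between two objects which are exact above $n$ over $LA$. It is therefore exact above $n$. If $f$ is trivial, then $c(f)$ is a pullback of $c(\Pi f)$, so (2) holds. In general, $c(p^*f)$ is a pullback of $c(f)$ along a regular epimorphism for any extension $p$, and we apply Lemma~\ref{lem:formal}(1).

(2)$\Rightarrow$(3). Condition (2) is stable under pullback, and $c(\Dec B)=\Dec c(B)$. By Lemma~\ref{lem:dec}, it is enough to prove that $f$ is trivial when $\mu_{n+2}(c(B))$ is a regular epimorphism. Let $b\colon V\to LA$ be the pullback of $c(B)$. Lemma~\ref{lem:trivial} applies to $b$ and $g=c(f)$. Since $\tau$ commutes with pullback, we have $V=B_\top\times_{\tau(c(B))}\tau(b)$. Therefore
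\[A_\top\cong V\times_{\tau(b)}\tau(c(A))\cong B_\top\times_{\tau(c(B))}\tau(c(A)).\]
Away from $\top$ the units are identities. So $f$ is trivial.

(3)$\Rightarrow$(1) holds because $\epsilon_B$ is a monadic extension.
\end{proof}

\begin{coro}\label{coro:equations}
Let $A$ be an $m$-fold extension with $m\geq 1$, and let $F^1,\dots,F^m$ be the kernel pairs of the $m$ edges leaving $A_\top$. Then $A$ is central with respect to $\Grpd_n(\C)$ if and only if
\[F^1_r\wedge\dots\wedge F^m_r\wedge D_{i_0}\wedge\dots\wedge D_{i_n}\]
is the discrete relation on $(A_\top)_r$ for all $r>n$ and $0\leq i_0<\dots<i_n\leq r$.
\end{coro}

\begin{proof}
The kernel pair of the Kan fibration $c(A)$ is $F^1\wedge\dots\wedge F^m$. A horn of dimension $r>n$ contains at least $n+1$ faces of codimension one. So the condition makes the $\theta^r_k(c(A))$ monic, hence invertible. Conversely, choose $k\notin\{i_0,\dots,i_n\}$. An $n$-face containing $k$ omits one of the $i_j$. So the faces opposite to the $i_j$ cover $T^r_k$, and Lemma~\ref{lem:star} applies.
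\end{proof}

For $n=m=1$ and $\C$ Mal'tsev, these are the equations $F_r\wedge D_i\wedge D_j=\Delta$ of \cite{D19}.

The next corollary is an internal form of the classification of coverings by the fundamental groupoid, which is the case $n=0$. An analogue in $\infty$-topoi is given in \cite{Co26}.

\begin{coro}
For a Kan complex $X$, pullback along $X\to\Pi_{n+1}X$ is an equivalence from the $\Gamma^0_n$-coverings of $\Pi_{n+1}X$ to those of $X$.
\end{coro}

\begin{proof}
Let $p$ be a covering of $X$. Since $\mu_{n+1}(p)$ is monic, Lemma~\ref{lem:trivial} applies with $n+1$ in place of $n$. So $p$ is the pullback of $\Pi_{n+1}p$, which is exact above $n$ by Lemma~\ref{lem:formal}(1). Conversely, a covering of $\Pi_{n+1}X$ is an $(n+1)$-groupoid. Since $\Pi_{n+1}$ has stable units, it is the reflection of its pullback to $X$.
\end{proof}

\section{The monotone-light factorization system}\label{sec:fact}

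Proposition~\ref{prop:trunc} already factors the extensions. To factor the other morphisms, we first deform them.

\begin{defn}
A morphism $j\colon X\to W$ is an \emph{$n$-deformation} if it is invertible below $n$, has a retraction $\rho$, and there is a homotopy $h\colon W\to W^{\Delta^1}$ from $j\rho$ to $1_W$ which is constant on $X$.
\end{defn}

\begin{lemma}\label{lem:deform}
Every $n$-deformation is $n$-final. When $\C=\Set$, the $n$-deformations are stable under pullback along Kan fibrations.
\end{lemma}

\begin{proof}
Let $p\colon Z\to Y$ be exact above $n$, and suppose that $pu=vj$. Put
\[N_r=(\Delta^r\times\{0\})\cup(\sk_{n-1}\Delta^r\times\Delta^1).\]
The prism $\Delta^d\times\Delta^1$ is obtained from $(\Delta^d\times\{0\})\cup(\partial\Delta^d\times\Delta^1)$ by filling $d+1$ horns of dimension $d+1$ \cite[Ch.~IV, \S2]{GZ67}. Applying this to the faces of $\Delta^r$ of dimension $d\geq n$, we see that
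\[Z(\Delta^r\times\Delta^1)\to Z(N_r)\times_{Y(N_r)}Y(\Delta^r\times\Delta^1)\]
is invertible.

For $w\in W_r$, the map $h(w)\colon\Delta^r\times\Delta^1\to W$ sends $N_r$ into $X$. So $vh(w)$ has a unique lift $\ell_w$ to $Z$ which equals $uh(w)$ on $N_r$. Let $t(w)$ be the restriction of $\ell_w$ to $\Delta^r\times\{1\}$. This defines morphisms $t_r\colon W_r\to Z_r$ of $\C$. Simplicial operators respect the $N_r$, so by uniqueness $t$ is simplicial. Clearly $pt=v$. For $w$ in $X$ the lift $\ell_w$ is constant, so $tj=u$. Any diagonal $t'$ satisfies $t'h(w)=\ell_w$, whence $t'=t$.

Now let $g\colon T\to W$ be a Kan fibration of simplicial sets, and put $T'=g^{-1}(X)$. Lift the homotopy $hg$ to a homotopy on $T$ which ends at the identity and is constant on $T'$. The lift starts at a retraction onto $T'$. The inclusion of $T'$ is clearly invertible below $n$.
\end{proof}

\begin{thm}\label{thm:fact}
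For all $n,m\geq 0$, the classes $(\E',\M^*)$ of $\Gamma^m_n$ form an orthogonal factorization system on the whole of $\Ext^m$, and $\E'$ is the class of $n$-final morphisms. Both factors of an extension are extensions. In particular, $\Gamma^m_n$ admits a relative monotone-light factorization.
\end{thm}

\begin{proof}
Let $f\colon A\to B$ be any morphism of $\Ext^m$. Put $S=LA$, $U=A_\top$, $V=B_\top\times_{LB}S$ and $c=c(f)$. Then $c\colon U\to V$ is a morphism between Kan fibrations over $S$.

\emph{Construction.} Let $P$ be the object of pairs $(x,\gamma)\in U\times V^{\Delta^1}$ such that $\gamma(0)=cx$ and the image of $\gamma$ in $S$ is constant. Let $j\colon U\to P$ be given by the constant paths, and let $\pi\colon P\to V$ be evaluation at $1$. The morphism $\pi$ is a Kan fibration. Indeed, it is the composite $P\to U\times_SV\to V$ of a pullback of the Kan fibration $V^{\Delta^1}\to V^{\partial\Delta^1}\times_{S^{\partial\Delta^1}}S^{\Delta^1}$ and a pullback of $U\to S$. The projection $\rho\colon P\to U$ is a retraction of $j$. The formula
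\[h(x,\gamma)(s)=(x,\gamma(\min(s,-)))\]
defines a homotopy from $j\rho$ to $1_P$ which is constant on $U$.

Let $P'\subseteq P$ consist of the simplices whose $(n-1)$-skeleton lies in $j(U)$; for $n=0$ this means $P'=P$. Every simplex of $\Delta^r\times\Delta^1$ of dimension less than $n$ lies in $\sk_{n-1}\Delta^r\times\Delta^1$. So $h$ restricts to $P'$, and $j\colon U\to P'$ is an $n$-deformation. A horn of dimension greater than $n$ contains the $(n-1)$-skeleton of its simplex. So the restriction $\pi'\colon P'\to V$ is Kan above $n$. Proposition~\ref{prop:trunc} now factors $c$ as
\[U\xrightarrow{\ j\ }P'\xrightarrow{\ q\ }\tau(\pi')\longrightarrow V.\]

Both $P'$ and $\tau(\pi')$ are Kan over $S$: above $n$ by composition, and in lower dimensions by Lemma~\ref{lem:formal}(3). For $m\geq 1$, their morphisms to $S$ are regular epimorphisms because $U\to S$ is one. Substituting them for $A_\top$, we obtain objects $A'$ and $A''$ of $\Ext^m$. We also obtain a factorization $f=pe$, in which $e\colon A\to A'\to A''$ is $n$-final and $p$ is a covering by Theorem~\ref{thm:central}.

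\emph{The morphism $e$ is in $\E'$.} Pull it back along an extension. The pullback of $A'\to A''$ is $n$-final by Lemma~\ref{lem:monotone}, so $\Pi$ inverts it. The pullback of $A\to A'$ is invertible away from $\top$, and at $\top$ it is a pullback of $j$ along a Kan fibration. To check that $\Pi$ inverts it we may assume that $\C=\Set$. It is then $n$-final by Lemma~\ref{lem:deform}.

\emph{Orthogonality.} Suppose that $f$ itself is in $\E'$, and pull $f=pe$ back along $\epsilon_B$. The pullbacks of $f$ and $e$ are inverted by $\Pi$, hence so is that of $p$. The pullback of $p$ is also trivial, by Theorem~\ref{thm:central}. It is therefore invertible, and so is $p$, since $\epsilon_B$ is a regular epimorphism. Thus every morphism of $\E'$ is $n$-final, and so is orthogonal to $\M^*$. This proves that $(\E',\M^*)$ is a factorization system. Conversely, $n$-final morphisms are orthogonal to $\M^*$, so they lie in $\E'$.

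Finally, if $f$ is an extension, apply Proposition~\ref{prop:trunc} directly to $c$. This factors $f$ as an $n$-final extension followed by a central extension.
\end{proof}

\begin{remark}
Take $m=0$. For $n=1$, the restriction of this system to extensions is the factorization of \cite{D19} when $\C$ is Mal'tsev, and that of \cite{C04} when $\C=\Set$. For $n=0$, its restriction to groupoids is the comprehensive factorization \cite{B87}, whose right class consists of the discrete fibrations.
\end{remark}

\section{The absolute case}\label{sec:abs}

In this section $\C$ is exact Mal'tsev and $m=0$, so that $\Ext^0=\Simp(\C)$. Let us take all morphisms as extensions. The effective descent morphisms are the regular epimorphisms, so the class $\M^*$ does not change. A factorization system is determined by its right class. By Theorem~\ref{thm:fact}, an absolute monotone-light factorization therefore exists if and only if $\Pi_n$ inverts \emph{every} pullback of every $n$-final morphism.

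We call $\C$ \emph{arithmetical} if all its internal groupoids are equivalence relations. See \cite{P96} for the link with distributivity of the lattices of equivalence relations. Boolean algebras and Heyting algebras are examples.

\begin{lemma}\label{lem:cosk}
Let $j\colon X\to W$ be a split monomorphism which is invertible below $n$. If $W$ is $n$-coskeletal, then $j$ is an $n$-deformation.
\end{lemma}

\begin{proof}
Let $\rho$ be a retraction. A homotopy on $W$ is a family of morphisms $h_\sigma\colon W_r\to W_r$, indexed by the $\sigma\colon[r]\to[1]$, such that $\alpha^*h_\sigma=h_{\sigma\alpha}\alpha^*$ for all $\alpha$. As $W$ is $n$-coskeletal, such a family may be specified in degrees at most $n$. In those degrees, put $h_\sigma=1$ if $\sigma$ is constant at $1$, and $h_\sigma=j\rho$ otherwise. A non-identity operator $\alpha$ between these degrees factors through a degree less than $n$, where $j\rho=1$. So both sides of the required equation equal $\alpha^*$. The resulting homotopy goes from $j\rho$ to $1_W$ and is constant on $X$, because this is so in degrees at most $n$.
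\end{proof}

\begin{thm}\label{thm:absolute}
Let $\C$ be an exact Mal'tsev category which is not a preorder. The reflection $\Pi_n\colon\Simp(\C)\to\Grpd_n(\C)$ admits an absolute monotone-light factorization if and only if $n\geq 2$ and $\C$ is arithmetical. In that case $\Pi_n=\cosk_{n-1}$.
\end{thm}

\begin{proof}
Suppose that $\C$ is arithmetical, and let $X$ be a simplicial object. For $r\geq 1$, take the object of $r$-simplices whose boundary is degenerate on a vertex, and divide it by the homotopy relation. The result is a group in $\C/X_0$, whose fibres in $\Set$ are the homotopy groups $\pi_r(X,x)$; compare \cite{Lo14}. A group in $\C/X_0$ is a groupoid whose domain and codomain morphisms agree. It is an equivalence relation only if it is trivial. So all these groups vanish. In a Kan simplicial set with this property, every boundary of dimension $r\geq 2$ has a filler. Thus $\mu_r(X\to 1)$ is a regular epimorphism for $r\geq 2$.

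For $n\geq 2$, it follows that $X\to\cosk_{n-1}X$ is $n$-monotone. Its codomain is an $n$-groupoid, since a horn of dimension greater than $n$ contains the $(n-1)$-skeleton. Hence $\Pi_n=\cosk_{n-1}$. This functor preserves pullbacks, so the morphisms it inverts are stable under all pullbacks.

In each remaining case we give a morphism $j$ as in Lemma~\ref{lem:cosk}, hence $n$-final, and a pullback of $j$ which is a non-invertible morphism between $n$-groupoids. Since $\C$ is not a preorder, there is an object $A$ whose diagonal $\delta\colon A\to A^2$ is not invertible.

\emph{The case $n=0$.} Take $j=\cosk_0\delta$. Its pullback along the morphism from the constant object $A^2$ to $\cosk_0(A^2)$ is $\delta$, seen as a morphism of constant objects.

\emph{The case $n=1$.} Consider the reflexive graph $A^3\rightrightarrows A$ given by the first two projections and the diagonal, and let $W$ be its $1$-coskeleton. Define $j,j'\colon\cosk_0A\to W$ by the identity on vertices and by
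\[j(a,b)=(a,b,a),\qquad j'(a,b)=(a,b,b)\]
on edges. Forgetting the third coordinate is a retraction of $j$. The pullback of $j$ along $j'$ is the inclusion of the constant object $A$ in $\cosk_0A$, which is $\delta$ in degree $1$.

\emph{The case where $n\geq 2$ and $\C$ is not arithmetical.} Choose a groupoid which is not an equivalence relation, and let $B$ be its object of objects. Its endomorphisms form a nontrivial group $G$ in $\C/B$. This group is abelian, as is every group in a Mal'tsev category \cite{BB04}. Let $W$ be the $n$-coskeleton of the truncated object which is $B$ in degrees less than $n$ and $G$ in degree $n$. Its faces in degree $n$ are the structure morphism, and its degeneracies into degree $n$ are the zero section. Thus $W_r$ is the object of $G$-valued normalized $n$-cochains on $\Delta^r$, formed over $B$. Let $j\colon B\to W$ be the zero section.

The cocycles form the Eilenberg--Mac\,Lane object $K(G,n)\subseteq W$. It is an $n$-groupoid, because a cocycle on $\Delta^r$ or on $\Lambda^r_k$, for $r>n$, is freely determined by its values on $T^r_k$. The pullback of $j$ to this subobject is $B\to K(G,n)$. In degree $n$ this is the zero section of $G$, which is not invertible.
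\end{proof}

\section{Necessity of the hypotheses}

We return to a regular category $\C$. In a variety, $0$-groupoids and $1$-groupoids are always reflective among simplicial objects. This changes in dimension $2$, so the restriction to Kan complexes in Theorem~\ref{thm:galois} cannot be removed.

Following \cite{E14}, call a reflective subcategory \emph{strongly Birkhoff} if the naturality square of each regular epimorphism is a double extension. This means that its sides and its comparison morphism to the pullback are regular epimorphisms.

\begin{thm}\label{thm:converse}
Let $\C$ be a regular category.
\begin{enumerate}
\item If $\Grpd_n(\C)$ is reflective in $\Simp(\C)$ for some $n\geq 2$, then $\C$ is Mal'tsev. Hence, if $\C$ has coequalizers of equivalence relations and $n\geq 2$, then $\Grpd_n(\C)$ is reflective if and only if it is Birkhoff, if and only if $\C$ is Mal'tsev.
\item $\Grpd_n(\C)$ is strongly Birkhoff in $\Simp(\C)$ for all $n\geq 0$ if and only if $\C$ is exact Mal'tsev.
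\end{enumerate}
\end{thm}

\begin{proof}
Let $R$ be a reflexive relation on an object $A$, and let $X$ be the $1$-coskeleton of the reflexive graph $R\rightrightarrows A$.

(1) Consider the reflexive graphs $A^2\times R\rightrightarrows A$ and $A^2\times A^2\rightrightarrows A$. Their faces are the first two projections, and their degeneracies are the diagonals. In both, the morphism from the edges to $A^2$ is split epic. Their $1$-coskeleta therefore have fillers for horns of dimension $2$, and unique fillers in higher dimensions. So they are $2$-groupoids, hence $n$-groupoids.

The two morphisms of graphs given by $(a,b,r)\mapsto(a,b,r)$ and $(a,b,r)\mapsto(a,b,(a,b))$ have equalizer $R\rightrightarrows A$. So $X$ is an equalizer of morphisms between $n$-groupoids. A reflective subcategory is closed under equalizers, so $X$ is a Kan complex. Filling horns of dimension $2$ shows that $R$ is symmetric and transitive. The second assertion follows from Theorem~\ref{thm:birkhoff}.

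(2) Birkhoff subcategories of exact Mal'tsev categories are strongly Birkhoff \cite{CKP93,JK94}, so one implication follows from Theorem~\ref{thm:birkhoff}. For the other, take $n=0$. The reflection of $X$ is then a coequalizer $q\colon A\to Q$ of $R$. The reflection of $\Dec X$ is the split coequalizer $d_0\colon X_1\to X_0$. In degree $0$, the comparison morphism of the naturality square of $\epsilon_X$ is the inclusion $R\to A\times_QA$. Being a regular epimorphism, it is invertible. So every reflexive relation is an effective equivalence relation.
\end{proof}

Theorem~\ref{thm:birkhoff} does not require exactness. The following example shows that, for every $n$, the admissibility in Theorem~\ref{thm:galois} can fail without it.

\begin{example}
Let $\C$ be the quasivariety of abelian groups with no element of order $4$. It is regular, Mal'tsev and cocomplete. Under the Dold--Kan correspondence, the $n$-groupoids are the complexes which vanish above degree $n$. The reflector $\Pi_n$ takes the cokernel, computed in $\C$, of the differential into degree $n$.

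Let $B$ be the complex $4\colon\Z\to\Z$ in degrees $n+1$ and $n$. Then $\Pi_nB$ is $\Z/2$ in degree $n$. Pull the unit of $B$ back along the extension $\Z\to\Z/2$, placed in degree $n$. The reflection of the pullback is $\Z/4\times_{\Z/2}\Z\cong\Z\oplus\Z/2$ in degree $n$, which is not $\Z$. So this Birkhoff subcategory is not admissible.
\end{example}

\end{document}
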